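\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}

\title[The ISR property for the finitary permutation group]{An elementary proof of the ISR property for the finitary permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_{\N}$ be the group of finitely supported permutations of $\N$ and $A_{\N}$ its subgroup of even permutations. Using Thoma's classification of characters, Jiang and Zhou proved that $\CC$, $L(A_{\N})$ and $L(S_{\N})$ are the only conjugation invariant von Neumann subalgebras of $L(S_{\N})$. We give a short proof which uses only Fourier expansions. An invariant subalgebra is stable under truncating these expansions to finite symmetric groups, and truncations together with a single multiplication turn any non-scalar element into a non-zero multiple of a $3$-cycle.
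\end{abstract}

\maketitle

\section{Introduction}

For a countable discrete group $G$, call a von Neumann subalgebra $P$ of the group von Neumann algebra $L(G)$ \emph{invariant} if $gPg^{-1}=P$ for every $g\in G$. Each normal subgroup $H\lhd G$ supplies one, namely $L(H)$. Following Amrutam and Jiang \cite{aj}, one says that $G$ has the \emph{invariant von Neumann subalgebras rigidity} (ISR) property when there are no others.

After the work of Alekseev and Brugger \cite{ab} and of Chifan and Das \cite{cd} on invariant subfactors, this property was established for a class of higher rank lattices by Kalantar and Panagopoulos \cite{kp}, and for many negatively curved groups in \cite{aj,cds}. The first infinite amenable example, the finitary permutation group $S_{\N}$, is due to Jiang and Zhou \cite{jz}. They study the conditional expectation $E$ onto an invariant subalgebra, reduce $E((1~2~3))$ to four possible values, and exclude two of them by computation. The case $E((1~2~3))=0$ is then settled by Thoma's classification of the characters of $S_{\N}$ \cite{tho}, combined with the integral decomposition of a trace into characters.

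Dudko and Jiang \cite{dj} developed this into a general character approach, and adapted it to the finitary alternating group $A_{\N}$. Recently, Amrutam, Klisse and Pagliero \cite[Corollary 6.5]{akp} proved the ISR property for all non-trivial mixed identity-free groups. Their result does not cover $S_{\N}$, where $(g(1~2)g^{-1}(1~2))^6=e$ for all $g$. We know of no earlier proof for $S_{\N}$ that avoids Thoma's theorem.

The purpose of this paper is to give a direct proof of the theorem of Jiang and Zhou. It uses no characters, no Choquet theory and no conditional expectation onto $P$. The list of normal subgroups of $S_{\N}$ is not needed either.

\begin{thm}[{\cite[Theorem 1.1]{jz}}]\label{thm: main}
Every invariant von Neumann subalgebra $P\subseteq L(S_{\N})$ is equal to $\CC$, $L(A_{\N})$ or $L(S_{\N})$.
\end{thm}

The proof also gives the following relative version, of the kind introduced in \cite{amr}. It includes the ISR property for $A_{\N}$ \cite[Proposition 5.6]{dj}.

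\begin{cor}\label{cor: main}
The conclusion of Theorem \ref{thm: main} holds for every von Neumann subalgebra $P\subseteq L(S_{\N})$ which is invariant under conjugation by $A_{\N}$.
\end{cor}

Here is the idea. It is classical that the commutator of two permutations whose supports share exactly one point is a $3$-cycle; this is the device behind Bochert's bound for primitive groups, see \cite[Section 3.3]{dm}. In particular, if $n$ is the largest point moved by $g$ and $t=(n~~n{+}1)$, then $g\cdot tg^{-1}t$ is a $3$-cycle. We apply the same formula to a linear combination $y\in P$ of such permutations $g$, that is, we form $y\cdot ty^*t\in P$. Then we discard all terms which move a point outside a suitable three-element set. This operation preserves $P$. The main observation is that it removes every cross term, while the remaining terms are non-negative multiples of one $3$-cycle and so cannot cancel.

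Terms are discarded by taking a weak limit of conjugates. This is a familiar technique, used for invariant subalgebras of other groups in \cite[Section 3]{adjs} and \cite[Lemma 4.1]{ad}. It plays the role that the relative commutant computation \cite[Lemma 3.1]{jz} has in the original proof. For two particular elements $y$, the product above also occurs in \cite{jz}; see Remark \ref{rem: example}.

\subsection*{Structure of the paper}
Section \ref{section: preliminaries} recalls Fourier expansions and shows that truncation preserves invariant subalgebras. Section \ref{section: proofs} contains a lemma on permutations, followed by the proofs of Theorem \ref{thm: main} and Corollary \ref{cor: main}.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\N=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$, and from here on $G=S_{\N}$.
\item Permutations are composed from right to left. The set of points moved by $g$ is $\supp(g)$, and $S_F=\{g\in G:\supp(g)\subseteq F\}$ for $F\subseteq\N$.
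\item An element $g\in G$ is identified with the unitary $\delta_h\mapsto\delta_{gh}$ on $\ell^2(G)$. Von Neumann subalgebras contain the unit of $L(G)$.
\end{itemize}

\section{Preliminaries}\label{section: preliminaries}

An element $x\in L(G)$ is determined by its \emph{Fourier coefficients} $x_g=\langle x\delta_e,\delta_g\rangle$, which are square summable. It belongs to $L(H)$, for a subgroup $H$, exactly when $x_g=0$ for all $g\notin H$. See, e.g., \cite[Section 2.2]{dj} for these standard facts. Since $\langle x\delta_h,\delta_g\rangle=x_{gh^{-1}}$, a norm bounded sequence in $L(G)$ converges to $x$ in the weak operator topology as soon as its Fourier coefficients converge pointwise to those of $x$.

For a non-empty finite set $F\subseteq\N$, the \emph{truncation} of $x$ to $F$ is the finite sum
\[
x|_F=\sum_{g\in S_F}x_g\,g .
\]

\begin{lem}\label{lem: truncation}
If $P\subseteq L(G)$ is an invariant von Neumann subalgebra and $x\in P$, then $x|_F\in P$ for every non-empty finite set $F\subseteq\N$.
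\end{lem}

\begin{proof}
For $m>\max F$, consider the involution
\[
s_m=\prod_{j\in[m]\setminus F}(j~~j{+}m).
\]
The element $s_mxs_m\in P$ has norm $\|x\|$, and its Fourier coefficient at $g$ is $x_{s_mgs_m}$.

If $g\in S_F$, then $g$ and $s_m$ have disjoint supports, so this coefficient is $x_g$. If $g\notin S_F$, then $g$ moves some $j\notin F$. For $m\geq j$, the permutation $s_mgs_m$ moves $s_m(j)=j+m$, and therefore
\[
|x_{s_mgs_m}|^2\leq\sum_{h\notin S_{[m]}}|x_h|^2\longrightarrow 0\qquad(m\to\infty).
\]
Thus $s_mxs_m\to x|_F$ in the weak operator topology, in which $P$ is closed.
\end{proof}

\section{Proofs}\label{section: proofs}

The next lemma is the reason why the cross terms disappear.

\begin{lem}\label{lem: three points}
Let $1\leq i<n$, $t=(n~~n{+}1)$ and $F=\{i,n,n+1\}$. Suppose that $g,h\in S_{[n]}$ both move $n$. Then $gth^{-1}t\in S_F$ if and only if $g=h$ and $g(n)=i$. In that case, $gth^{-1}t$ is the $3$-cycle $(i~~n{+}1~~n)$.
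\end{lem}

\begin{proof}
Put $w=gth^{-1}t$. Both $g(n)$ and $h(n)$ are smaller than $n$, and direct evaluation gives
\[
w(n)=g(n),\qquad w(h(n))=n+1 .
\]
Assume that $w\in S_F$. Then $w(F)=F$, so $g(n)$ and $h(n)$ lie in $F$, and hence both equal $i$. Consequently,
\[
w=(gtg^{-1})(gh^{-1})t=(i~~n{+}1)\,gh^{-1}\,t ,
\]
which shows that $gh^{-1}\in S_F$. As $gh^{-1}$ fixes two of the three points of $F$, namely $i$ and $n+1$, we get $g=h$.

Conversely, if $g=h$ and $g(n)=i$, then $w=(i~~n{+}1)\,t=(i~~n{+}1~~n)\in S_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume that $P\neq\CC$.

\smallskip
\textbf{Step 1}: $P$ contains $L(A_{\N})$.

Choose $x\in P$ and $s\neq e$ with $x_s\neq0$. Let $n=\max\supp(s)$ and $i=s(n)<n$, and take $t$ and $F$ as in Lemma \ref{lem: three points}. Write $D=S_{[n]}\setminus S_{[n-1]}$ for the set of permutations in $S_{[n]}$ which move $n$. By Lemma \ref{lem: truncation},
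\[
y:=x|_{[n]}-x|_{[n-1]}=\sum_{g\in D}x_g\,g\in P .
\]
Since $P$ is an invariant $*$-algebra, it contains the finite sum
\[
y\cdot ty^*t=\sum_{g,h\in D}x_g\overline{x_h}\;gth^{-1}t .
\]
By Lemma \ref{lem: three points},
\[
(y\cdot ty^*t)|_F=\Big(\sum_{g\in D,\ g(n)=i}|x_g|^2\Big)\,(i~~n{+}1~~n).
\]
The left side lies in $P$ by Lemma \ref{lem: truncation}, and the scalar on the right is at least $|x_s|^2>0$. So $P$ contains a $3$-cycle. The $3$-cycles are all conjugate and generate $A_{\N}$, whence $L(A_{\N})\subseteq P$.

\smallskip
\textbf{Step 2}: if $P\neq L(A_{\N})$, then $P=L(G)$.

In this case, there are $x\in P$ and an odd permutation $g$ with $x_g\neq0$. The permutation $g^{-1}(1~2)$ is even, so $z:=xg^{-1}(1~2)$ lies in $P$ by Step 1. Lemma \ref{lem: truncation} gives
\[
x_g\,(1~2)=z|_{[2]}-z|_{[1]}\in P .
\]
Hence $P$ contains $(1~2)$ as well as $A_{\N}$, and these generate $G$.
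\end{proof}

\begin{remark}\label{rem: example}
The two cases excluded in \cite[Proposition 3.3]{jz} illustrate Step 1. There, $P$ contains $y=(1~2~3)\pm(1~3~2)$. With $t=(3~4)$,
\[
y\cdot ty^*t=(1~4~3)+(2~4~3)\pm(1~3)(2~4)\pm(1~4)(2~3).
\]
Up to sign, this is the product with which the computations in \cite{jz} begin. Its truncation to $\{1,3,4\}$ is $(1~4~3)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: main}]
It is enough to see that all conjugations above can be performed by even permutations. In Lemma \ref{lem: truncation}, take the limit along those $m$ for which $m-|F|$ is even, so that $s_m\in A_{\N}$. Outside that lemma, invariance was applied only to $y^*$ and to a $3$-cycle. Each of these lies in the linear span of $S_{[k]}$ for some $k$. On this span, conjugation by an odd permutation $r$ agrees with conjugation by the even permutation $r\,(k{+}1~~k{+}2)$.
\end{proof}

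\end{document}
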